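\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\seq}{\subseteq}

\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{The popularity gap up to the exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a set of residues modulo a prime $p$, and let $\lam=|A|^2/|A-A|$.
We show that if $|A-A|\le(1-\eps)p$ and $|A-A|\le c(\eps)|A|^{3/2}$, then some
nonzero residue has more than $2\lam-3\sqrt\lam$ representations as a
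difference of two elements of $A$. Lev and Shkredov obtained the bound
$(2-o(1))\lam$ assuming that $|A-A|\le2(p+1)/3$ and $|A-A|=|A|^{1+o(1)}$. The
remainder term $\sqrt\lam$ has the optimal order, and for small $\eps$ the
exponent $3/2$ is optimal as well.

For sets of integers we prove the bound $2\lam-O(\sqrt\lam)$ with no
assumption on the difference set. We also give a version for arbitrary finite
abelian groups.
\end{abstract}

\maketitle

\section{Background and summary of results}\label{s:intro}

For a finite, nonempty subset $A$ of an abelian group, let
$r_A(d):=|A\cap(A+d)|$ be the number of representations of $d$ as a difference
of two elements of $A$. We compare the mean value of $r_A$ on $A-A$ with its
largest value away from the origin:
  $$ \lam(A):=\frac{|A|^2}{|A-A|},\qquad \mu(A):=\max_{d\ne0}r_A(d). $$
Averaging gives $\mu(A)\ge\lam(A)-1$, and subgroups show that in general
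little more can be said. For a long arithmetic progression, on the other hand,
$\mu(A)$ is about $2\lam(A)$.

Lev and Shkredov~\cite{ls} found that in $\Z$, and in the group $\C_p$ of prime
order $p$, the factor $2$ is forced when the difference set is small. Their
main result \cite[Theorem~1]{ls} gives
\begin{equation}\label{e:ls}
  \mu(A) > 2\lam(A)\big(1-2\delta\ln(2/\delta)\big)
\end{equation}
for all $A\seq\C_p$ with $|A-A|\le2(p+1)/3$ and $|A-A|<|A|^{1+\delta}$, where
$0<\delta<1/3$. The coefficient in~\eqref{e:ls} tends to $2$ only if
$|A-A|=|A|^{1+o(1)}$, and the relative error is never of smaller order than
$\ln\ln|A|/\ln|A|$. We are not aware of any later improvement.

Our main theorem relaxes both assumptions and has a remainder term of
square-root size.
\begin{theorem}\label{t:modp}
For every $\eps>0$ there exists $c>0$ with the following property. If $p$ is a
prime and $A\seq\C_p$ is a nonempty subset with
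  $$ |A-A|\le\min\{c|A|^{3/2},(1-\eps)p\}, $$
then $\mu(A)>2\lam(A)-3\sqrt{\lam(A)}$.
\end{theorem}

Taking $\eps=1/4$, we see that for large $|A|$ the relative error is
$O(|A|^{-1/3})$ throughout the range of~\eqref{e:ls}. The proof uses
compactness, and it does not give an explicit value of $c$.

For the integers, \eqref{e:ls} is proved in \cite[Theorem~2]{ls} under the
assumption $|A-A|<|A|^{1+\delta}$. Here no such assumption is needed.
\begin{theorem}\label{t:int}
If $A$ is a finite set of integers with $|A|\ge2$, then
  $$ \mu(A)>2\lam(A)-\sqrt{8\lam(A)}-3. $$
\end{theorem}

For $A\seq[1,L]$ with $|A|^2/L\to\infty$, the estimate
$\mu(A)\ge(1-o(1))|A|^2/L$ follows from the classical argument of Erd\H os and
Tur\'an~\cite{et}; see Xu~\cite{x} for this estimate and its sharpness.
Theorem~\ref{t:int} allows one to replace $L$ with $|A-A|/2$.

In view of Theorem~\ref{t:int}, one might expect the assumption
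$|A-A|\le c|A|^{3/2}$ of Theorem~\ref{t:modp} to be unnecessary. In fact, for
$\eps\le0.003$ even the coefficient $2$ is lost once $c$ is replaced with $3$.
\begin{theorem}\label{t:cone}
For every sufficiently large prime $p$ there is a subset $A\seq\C_p$ with
$|A|>p^{2/3}/3$ such that
  $$ |A-A|\le\min\{3|A|^{3/2},0.997p\}\quad\text{and}\quad
                                            \mu(A)<1.993\,\lam(A). $$
\end{theorem}

Notice that $\lam(A)\ge|A|^{1/2}/3$ is large for these sets. Their difference
sets are very dense, and we do not know whether similar examples exist with,
say, $|A-A|\le2p/3$. Thus the optimality of the exponent $3/2$ is established
only for small $\eps$.

The order of the remainder terms cannot be improved either.
\begin{claim}\label{m:remainder}
There are arbitrarily large finite sets $A\subset\Z$ with $|A-A|<3|A|$ and
$\mu(A)<2\lam(A)-\frac1{80}\sqrt{\lam(A)}$.
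\end{claim}
Reducing these sets modulo a large prime gives the same conclusion in $\C_p$.

Our last theorem concerns arbitrary groups.
\begin{theorem}\label{t:arbG}
For every $\eps\in(0,1)$ there exists $c>0$ with the following property. If
$A$ is a subset of a finite abelian group $G$ with $|G|\le c|A|^{3/2}$ and
$|A-A|\le(1-\eps)|G|$, then $\mu(A)>(2-\eps)|A|^2/|G|$.
\end{theorem}

When $|A-A|=(1-\eps)|G|$, this gives $\mu(A)>(2-3\eps)\lam(A)$. The
corresponding bound of \cite[Theorem~5]{ls} is $(1+\sqrt\eps/8)\lam(A)$, for
$\eps\le2^{-5}$, $|A|\ge2^{10}$, and $|A-A|\le|A|^{1+\sqrt\eps/2}$.

Theorem~\ref{t:int} has a short proof based on the ordering of the integers.
Most of the work goes into showing that a set of residues with
$\mu(A)\le2\lam(A)$ can be ordered too, after discarding a few elements.
\begin{proposition}\label{p:rect}
For every $\eps>0$ there exist $c,M>0$ with the following property. If $p$ is
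a prime and $A\seq\C_p$ is a nonempty subset with
  $$ |A-A|\le\min\{c|A|^{3/2},(1-\eps)p\}\quad\text{and}\quad
                                               \mu(A)\le2\lam(A), $$
then all but at most $M|A-A|/|A|$ elements of $A$ lie in an arithmetic
progression with at most $p/2$ terms.
\end{proposition}

The key to Proposition~\ref{p:rect} is the following estimate. It shows that
if no nonzero difference is very popular, then the small Fourier coefficients
of $A$ contribute little to its additive energy, although $A$ may be as sparse
as a large multiple of $|G|^{2/3}$. For a character $\chi$, write
  $$ F(\chi):=\Big|\frac1{|A|}\sum_{a\in A}\chi(a)\Big|^2. $$
\begin{proposition}\label{p:tail}
Let $A$ be a subset of a finite abelian group $G$. Suppose that
$|G|=\theta|A|^{3/2}$ and $\mu(A)\le C|A|^2/|G|$, where $\theta\le1\le C$.
Then for every integer $j\ge2$,
  $$ \sum_{\chi\colon F(\chi)\le1/j}F(\chi)^2
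                         \le\frac{12C^2}{j}+O_j\big(C\theta^{1/(2j)}\big). $$
\end{proposition}

The proof combines two known devices: the nonnegativity of moments of
functions with nonnegative Fourier coefficients, as used by Kelley and
Meka~\cite{km}, and the duality argument of restriction theory (see, for
instance,~\cite{mt}). It is also indebted to Jin, Milojevi\'c, Tomon, and
Zhang~\cite{jmtz}, who show that the small eigenvalues of a graph are
negligible in mean square if no eigenvalue is very negative. Their argument
exploits the fact that an adjacency matrix has entries $0$ and $1$, whereas we
have only an upper bound for $r_A$.

Section~\ref{s:prelim} contains the tools we need, along with the proofs of
Theorem~\ref{t:int} and Claim~\ref{m:remainder}. Propositions~\ref{p:tail}
and~\ref{p:rect} are proved in Sections~\ref{s:tail} and~\ref{s:rect}.
Theorems~\ref{t:modp} and~\ref{t:arbG} are deduced in Section~\ref{s:modp},
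and the sets of Theorem~\ref{t:cone} are constructed in Section~\ref{s:cone}.

\section{Notation and preliminaries}\label{s:prelim}

When the set $A$ is understood, we write
  $$ n:=|A|,\quad D:=A-A,\quad K:=|D|/n,\quad
                                  \lam:=\lam(A),\quad \mu:=\mu(A); $$
thus $\lam K=n$. We let $\T:=\R/\Z$ and $e(x):=\exp(2\pi ix)$.

Our basic counting tool is the second moment argument of~\cite{et}.
\begin{lemma}\label{l:cs}
Let $A,B,X$ be finite subsets of an abelian group, and let $A'\seq A$. If $N$
is the number of pairs $(a,b)\in A'\times B$ with $a-b\in X$, then
  $$ N^2\le|X|\,\big(|A'||B|+\mu(A)|B|^2\big). $$
In particular, if $A'$ and $B$ are nonempty, then
\begin{equation}\label{e:cs}
  |A'-B|\ge\frac{|A'|^2|B|}{|A'|+\mu(A)|B|}.
\end{equation}
\end{lemma}

\begin{proof}
If $f(x)$ counts the pairs $(a,b)\in A'\times B$ with $a-b=x$, then
  $$ \sum_x f(x)^2=\sum_{b,b'\in B}r_{A'}(b-b')\le|A'||B|+\mu(A)|B|^2. $$
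The first assertion follows by the Cauchy--Schwarz inequality. For the second,
take $X=A'-B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:int}]
Let $m:=\lceil n/\sqrt{2\lam}\rceil$; since $\lam\ge1$, we have $m\le n$. Let
$B$ consist of the $m$ smallest elements of $A$, and let $X$ be the set of
positive elements of $D$, so that $|X|<|D|/2$. The number of pairs
$(a,b)\in A\times B$ with $a-b\in X$ is $m(n-(m+1)/2)$. By Lemma~\ref{l:cs},
  $$ m^2\Big(n-\frac{m+1}2\Big)^2\le\frac{|D|}2\,(nm+\mu m^2), $$
whence
  $$ \mu>2\lam\Big(1-\frac{m+1}n\Big)-\frac nm
                               >2\lam-2\sqrt{2\lam}-\frac{4\lam}n. $$
Finally, $\lam/n=n/|D|\le n/(2n-1)\le2/3$.
\end{proof}

Proposition~\ref{p:rect} relies on three results from the literature. The
first is the Balog--Szemer\'edi--Gowers theorem combined with Ruzsa's triangle
inequality; see \cite[Theorem~2.29 and Lemma~2.6]{tv}.
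\begin{lemma}\label{l:bsg}
For every $\beta>0$ there is $\beta'>0$ such that the following holds. If
$X,Y,Z$ are subsets of an abelian group with at most $N$ elements each, and
$x+y\in Z$ for at least $\beta N^2$ pairs $(x,y)\in X\times Y$, then there is
$P\seq X$ with $|P|\ge\beta'N$ and $|P-P|\le N/\beta'$.
\end{lemma}

The second is a qualitative form of a theorem of Green and Ruzsa
\cite[Theorem~1.2]{gr}.
\begin{lemma}\label{l:gr}
For any $L,\tau>0$ there is $\alpha>0$ such that if $p$ is a prime and
$P\seq\C_p$ satisfies $|P-P|\le L|P|$ and $|P|\le\alpha p$, then $P$ lies in an
arithmetic progression with at most $\tau p+1$ terms.
\end{lemma}

The third is due to Kneser~\cite{k}; see also \cite[Section~1.1]{g}.
\begin{lemma}\label{l:kneser}
Let $\G$ be a compact, connected abelian group with the Haar probability
measure $\nu$, and let $U\seq\G$ be a $\sigma$-compact set with $\nu(U)>0$.
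Then $\nu(U-U)\ge\min\{2\nu(U),1\}$. If $\nu(U-U)=2\nu(U)<1$, then there are a
continuous surjective homomorphism $\phi\colon\G\to\T$ and an arc $I\seq\T$
such that $U$ differs from $\phi^{-1}(I)$ by a null set.
\end{lemma}

It remains in this section to construct the sets of Claim~\ref{m:remainder}.

\begin{proof}[Proof of Claim~\ref{m:remainder}]
For a large integer $k$, let
  $$ T:=\frac{32^k-1}{31},\quad h:=\frac{32^{k-1}-1}{31},\quad
                                          g:=\frac{32^{k-2}-1}{31}. $$
By Singer's theorem~\cite{s}, there is a set $H\seq\Z/T\Z$ with $|H|=h$ and
$r_H(d)=g$ for all $d\ne0$. We have $h^2=gT+(h-g)$, $h<T/32$, and $h-g>T/34$.

Choose an integer $w\in[T/10,T/4]$ such that $w+1$ is prime, and put $L:=wT$.
Fix a primitive root $\gamma$ modulo $w+1$, let $y_x\in[1,w]$ be the residue of
$\gamma^x$ (this is Welch's construction of a Costas array), and let
  $$ S:=\{x+2wy_x\colon 0\le x<w\}\seq\Z/L\Z. $$
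The difference of the elements indexed by $x\ne x'$ is $b+2wa$, where $b=x-x'$
and $a=y_x-y_{x'}$. Its absolute value lies strictly between $w$ and
$2w^2\le L/2$. It determines $a$ and $b$, and hence also $x'$, because
$\gamma^{x'}(\gamma^b-1)\equiv a\pmod{w+1}$. Therefore $r_S(d)\le1$ for
$d\ne0$, and $r_S(d)=0$ for $1\le d\le w$.

Let $Y:=S+\{wt\colon t\in H\}\seq\Z/L\Z$. As $S$ is a complete residue system
modulo $w$, we have $|Y|=wh$ and
  $$ r_Y(d)=wg+(h-g)r_S(d). $$
Any $w$ consecutive residues include at most one element of each translate of
$S$, and so at most $h$ elements of $Y$.

Let $A$ be the set of integers in $[1,L]$ whose residues are not in $Y$. Then
$n=L-wh$ and, for $1\le d<L$,
  $$ r_A(d)+r_A(L-d)=L-2wh+wg+(h-g)r_S(d). $$
If $d\le w$, the last summand vanishes. If $d>w$, then counting the pairs
$(x,x+L-d)$ with $1\le x\le w$ we get $r_A(L-d)\ge w-2h\ge h$. In both cases
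  $$ r_A(d)\le L-2wh+wg=\frac{n^2}L-\frac{w(h-g)}T<\frac{n^2}L-\frac w{34}. $$
Since $|D|<2L<3n$, we have $n^2/L<2\lam$. Also,
$\lam\le n^2/(2n-1)\le L/2\le5w^2$, so that $w/34>\sqrt\lam/80$.
\end{proof}

\section{Proof of Proposition~\ref{p:tail}}\label{s:tail}

Throughout this section $A,G,\theta$, and $C$ are as in
Proposition~\ref{p:tail}, and $\E$ denotes the average over $G$. Let
  $$ R:=\frac{|G|}{n^2}\,r_A=\sum_\chi F(\chi)\chi. $$
Then $\E R=1$ and $0\le R(x)\le C$ for $x\ne0$, while
\begin{equation}\label{e:sums}
  \sum_\chi F(\chi)=R(0)=\theta\sqrt n,\qquad
  \sum_\chi F(\chi)^2=\E R^2\le C+\frac{|G|}{n^2}\le2C.
\end{equation}

The first lemma deals with the large coefficients; it will be used in
Sections~\ref{s:rect} and~\ref{s:modp}.
\begin{lemma}\label{l:few}
For any $\tau\in(0,1)$ and any set $\Gamma$ of at most $N$ characters,
  $$ (1-\tau)^2\sum_{\chi\in\Gamma}F(\chi)\le C+O_{N,\tau}(1/n). $$
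\end{lemma}

\begin{proof}
Let $B$ be the set of all $x\in G$ with $|\chi(x)-1|\le\tau$ for every
$\chi\in\Gamma$. By the pigeonhole principle, $|G|/|B|=O_{N,\tau}(1)$. The
left-hand side does not exceed
  $$ \sum_\chi F(\chi)\Big|\frac1{|B|}\sum_{b\in B}\chi(b)\Big|^2
     =\frac1{|B|^2}\sum_{b,b'\in B}R(b-b')\le C+\frac{|G|}{n|B|}. \qedhere $$
\end{proof}

For a set $\Gamma$ of characters closed under conjugation, write
  $$ \psi_\Gamma:=\sum_{\chi\in\Gamma}F(\chi)\chi,\qquad
     S_\Gamma:=\sum_{\chi\in\Gamma}F(\chi),\qquad
     E_\Gamma:=\sum_{\chi\in\Gamma}F(\chi)^2. $$
The function $\psi_\Gamma$ is real, and $\psi_\Gamma(0)=S_\Gamma$.

\begin{lemma}\label{l:moment}
For any such $\Gamma$ and any integer $k\ge1$,
  $$ \E\psi_\Gamma^{2k}\le\max\big\{(2C)^{2k},\,2S_\Gamma^{2k-1}/n\big\}. $$
\end{lemma}

\begin{proof}
Let $W:=\E\psi_\Gamma^{2k}$. Both $\psi_\Gamma^{2k-1}$ and $R-\psi_\Gamma$ have
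nonnegative Fourier coefficients, so their product has nonnegative mean.
Separating the contribution of $x=0$ and using H\"older's inequality, we get
  $$ W\le\E\psi_\Gamma^{2k-1}R
      \le C\,\E|\psi_\Gamma|^{2k-1}+\frac{S_\Gamma^{2k-1}}n
      \le CW^{1-1/(2k)}+\frac{S_\Gamma^{2k-1}}n. $$
If $W>(2C)^{2k}$, then the first summand on the right is less than $W/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tail}]
We split the characters into three ranges.

First, let $\Gamma:=\{\chi\colon n^{-1/(2j)}<F(\chi)\le1/j\}$.
By~\eqref{e:sums} we have $S_\Gamma\le n^{1/(2j)}E_\Gamma\le2Cn^{1/(2j)}$, and
Lemma~\ref{l:moment} gives $\E\psi_\Gamma^{2j}\le(2C)^{2j}$. On the other hand,
  $$ \E\psi_\Gamma^{2j}=\sum_{\chi_1\dotsm\chi_j=\chi_1'\dotsm\chi_j'}
           F(\chi_1)\dotsm F(\chi_j)F(\chi_1')\dotsm F(\chi_j'), $$
with all characters ranging over $\Gamma$. Keep only the terms in which
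$\chi_1,\dots,\chi_j$ are distinct and $\chi'_1,\dots,\chi'_j$ is a permutation
of them. As $F(\chi)^2\le j^{-2}$ on $\Gamma$, these terms contribute at least
$j!\,(E_\Gamma-1/j)^j$, provided that $E_\Gamma\ge1/j$. Since $j!\ge(j/e)^j$,
it follows that
  $$ E_\Gamma\le\frac1j+\frac{4eC^2}j\le\frac{12C^2}j. $$

Next, the characters with $n^{-1/2}<F(\chi)\le n^{-1/(2j)}$ are covered by the
sets
  $$ \Gamma=\Gamma(X):=\{\chi\colon 1/(2X)<F(\chi)\le1/X\}, $$
where $X$ runs over the numbers $2^tn^{1/(2j)}<\sqrt n$ with integer $t\ge0$.
Fix $X$, and let $k$ be the smallest integer with $X^k\ge\sqrt n$; then
$2\le k\le j$. For $\chi\in\Gamma$ choose a unimodular number $u_\chi$ with
$u_\chi\sum_{a\in A}\chi(a)=nF(\chi)^{1/2}$, and let
$f:=\sum_{\chi\in\Gamma}u_\chi F(\chi)\chi$. Then
  $$ \frac1n\sum_{a\in A}f(a)=\sum_{\chi\in\Gamma}F(\chi)^{3/2}
                                                   \ge X^{1/2}E_\Gamma. $$
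Expanding the powers, we see that $\E|f|^{2k}\le\E\psi_\Gamma^{2k}$. Hence, by
H\"older's inequality, Lemma~\ref{l:moment}, and the bound
$S_\Gamma\le2XE_\Gamma$,
\begin{align*}
  X^kE_\Gamma^{2k}
    &\le\frac1n\sum_{a\in A}|f(a)|^{2k}\le\frac{|G|}n\,\E\psi_\Gamma^{2k}\\
    &\le\theta\sqrt n\,\max\big\{(2C)^{2k},\,2(2XE_\Gamma)^{2k-1}/n\big\}.
\end{align*}
Consequently,
  $$ E_\Gamma\le2C\theta^{1/(2k)}\Big(\frac{\sqrt n}{X^k}\Big)^{1/(2k)}
                                  +4^k\theta\,\frac{X^{k-1}}{\sqrt n}. $$
As $X$ runs over the values corresponding to a given $k$, the quantities
$(\sqrt n/X^k)^{1/(2k)}$ and $X^{k-1}/\sqrt n$ are at most $1$, and they form
geometric progressions with the ratios $2^{-1/2}$ and $2^{k-1}$, respectively.
Summing over $X$ and then over $k$, we see that this range contributes
$O_j(C\theta^{1/(2j)})$.

Finally, by~\eqref{e:sums}, the characters with $F(\chi)\le n^{-1/2}$
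contribute at most $n^{-1/2}\sum_\chi F(\chi)=\theta$.
\end{proof}

\section{Proof of Proposition~\ref{p:rect}}\label{s:rect}

Suppose that the proposition fails for some $\eps>0$. Then there is a sequence
of primes $p$ and sets $A\seq\C_p$ with
\begin{equation}\label{e:seq}
  |D|=o(n^{3/2}),\qquad |D|\le(1-\eps)p,\qquad \mu\le2\lam,
\end{equation}
such that the least number of elements of $A$ outside a progression with at
most $p/2$ terms, divided by $K$, tends to infinity. We suppress the index of
the sequence. All limits are taken along the sequence, and our assertions
refer to its sufficiently late terms. By~\eqref{e:seq}, both $n$ and $p$ tend
to infinity, and $K=o(\lam)$.

To get a contradiction we find, along a subsequence, a progression with at
most $p/2$ terms missing only $O(K)$ elements of $A$. We are free to translate
$A$ and to dilate it by a nonzero residue, and we can assume that $|D|/p$
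converges to a limit $2m\le1-\eps$.

\subsection*{The case $m=0$}
Let $P_0:=\{x\colon r_A(x)\ge\lam/2\}$. The elements of $D\setminus P_0$ have
at most $n^2/2$ representations in total. Hence $n+2\lam|P_0|\ge n^2/2$, and so
$|P_0|\ge|D|/5$.

For $x\in P_0$, let $B:=A\cap(A+x)$. We have $A-B\seq D\cap(D-x)$ (the
Katz--Koester inclusion~\cite{kk}), and \eqref{e:cs} gives
  $$ |D\cap(D-x)|\ge\frac{n^2}{n/|B|+\mu}\ge\frac{n^2}{2K+2\lam}
                                                      \ge\frac{|D|}3. $$
Thus $x+y\in D$ for at least $|D|^2/15$ pairs $(x,y)\in P_0\times D$. By
Lemma~\ref{l:bsg}, there is a set $P\seq P_0$ with $|P|\ge\beta'|D|$ and
$|P-P|\le|D|/\beta'$, where $\beta'>0$ is an absolute constant. Since
$\sum_{x\in P}r_A(x)\ge\beta'n^2/2$, some translate of $P$ contains a subset
$A_1\seq A$ with $|A_1|\ge\beta'n/2$. As $|P|\le|D|=o(p)$, Lemma~\ref{l:gr}
allows us to assume that $A_1$ lies in an interval of $\ell=o(p)$ residues.

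Partition $\C_p$ into intervals $J$ with $\ell\le|J|\le2\ell$, and write
$t_J:=|A\cap J|$. A translate of $A_1$ meets at most two of these intervals.
Therefore every element of $D$ belongs to at most two of the sets
$A_1-(A\cap J)$. By~\eqref{e:cs},
  $$ |A_1-(A\cap J)|\ge\frac{|A_1|^2t_J}{\lam(K+2t_J)}
                              \ge\frac{|A_1|^2}{3n}\,\min\{t_J,K\}, $$
and summation yields
  $$ \sum_J\min\{t_J,K\}\le\frac{6n|D|}{|A_1|^2}=O(K). $$
Consequently, the number $s$ of intervals with $t_J\ge K$ is bounded, and the
other intervals contain $O(K)$ elements of $A$ altogether. Pick a point in each
of the $s$ intervals. By Dirichlet's approximation theorem, multiplication by
some positive integer $t\le10^s$ sends all these points into $[-p/10,p/10]$
modulo $p$. Since $t\ell=o(p)$, it sends the intervals themselves into
$[-p/5,p/5]$, as required.

\subsection*{The case $m>0$}
Now Proposition~\ref{p:tail} and Lemma~\ref{l:few} apply with $G=\C_p$,
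$\theta\to0$, and $C=2p/|D|\to1/m$. List the characters of $\C_p$ as
$\chi_1,\dots,\chi_p$ so that $F(\chi_k)$ is nonincreasing.
By~\eqref{e:sums},
\begin{equation}\label{e:decay}
  F(\chi_k)\le\sqrt{2C/k},
\end{equation}
and so Proposition~\ref{p:tail} implies that
\begin{equation}\label{e:tight}
  \lim_{N\to\infty}\,\limsup\,\sum_{k>N}F(\chi_k)^2=0.
\end{equation}

\smallskip
\emph{Step 1: the limit group.}
Let $\Omega:=\T^{\mathbb N}$, with the coordinate characters
$\omega_k(x):=e(x_k)$. Define a homomorphism $\Phi\colon\C_p\to\Omega$ by
$\omega_k\circ\Phi=\chi_k$ for $k\le p$ and $\omega_k\circ\Phi=1$ for $k>p$.
Passing to a subsequence, we can assume that the three measures
  $$ \frac1p\sum_{x\in\C_p}\delta_{\Phi(x)},\qquad
     \frac1n\sum_{a\in A}\delta_{\Phi(a)},\qquad
     \frac1p\sum_{d\in D}\delta_{\Phi(d)} $$
converge weakly to measures $\nu,\sigma$, and $\rho$, respectively.

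If $\gamma$ is a character of $\Omega$, then the mean of $\gamma\circ\Phi$ over
$\C_p$ is $1$ or $0$. Since this mean converges, $\gamma\circ\Phi$ is either
eventually principal or eventually nonprincipal. The characters of the first
kind form a group $\Lambda$. Comparing Fourier coefficients, we see that $\nu$
is the Haar probability measure of the annihilator $\G\le\Omega$ of $\Lambda$.
As $p$ is prime and tends to infinity, $\gamma^t\in\Lambda$ with $t\ge1$
implies $\gamma\in\Lambda$. Thus the dual group $\widehat\Omega/\Lambda$ of
$\G$ is torsion-free, and $\G$ is connected. Notice also that characters of
$\Omega$ which are distinct on $\G$ eventually have distinct pullbacks to
$\C_p$, and that the $\omega_k$ are pairwise distinct on $\G$.

The probability measure $\sigma$ is supported on $\G$, because
$\int\gamma\,d\sigma=1$ for all $\gamma\in\Lambda$. Since $\rho\le\nu$, we have
$d\rho=\Delta\,d\nu$ with $0\le\Delta\le1$ and $\int\Delta\,d\nu=2m$.

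\smallskip
\emph{Step 2: the density of $\sigma$.}
For every $\gamma$ we have
$|\widehat\sigma(\gamma)|^2=\lim F(\gamma\circ\Phi)$. By Lemma~\ref{l:few}, the
sum of these numbers over any finite set of characters of $\G$ is at most
$1/m$. Hence $d\sigma=h\,d\nu$, where
\begin{equation}\label{e:h}
  h\ge0,\qquad \int h\,d\nu=1,\qquad \int h^2\,d\nu\le1/m.
\end{equation}
If $\gamma$ differs on $\G$ from all the $\omega_k$, then for every $N$ the
character $\gamma\circ\Phi$ eventually differs from $\chi_1,\dots,\chi_N$, and
\eqref{e:decay} shows that $\widehat\sigma(\gamma)=0$. Therefore
  $$ h^*(x):=\int h(y)h(x+y)\,d\nu(y)
                  =\sum_k|\widehat\sigma(\omega_k)|^2\omega_k(x), $$
the series converging absolutely.

Since $R$ is supported on $D$,
  $$ 0=\E R(1-1_D)=\sum_kF(\chi_k)\,\E\chi_k(1-1_D). $$
By the Cauchy--Schwarz inequality and Parseval's identity, the terms with
$k>N$ have total absolute value at most $(\sum_{k>N}F(\chi_k)^2)^{1/2}$. In
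view of~\eqref{e:tight}, we can pass to the limit term by term to obtain
\begin{equation}\label{e:supp}
  \int h^*\cdot(1-\Delta)\,d\nu=0.
\end{equation}

\smallskip
\emph{Step 3: applying Kneser's theorem.}
Let $U:=\{h>0\}$ and $V:=\{h^*>0\}$. By~\eqref{e:h} and the Cauchy--Schwarz
inequality, $\nu(U)\ge m$, with equality only if $h=1_U/m$ almost everywhere.
By~\eqref{e:supp}, we have $\Delta=1$ almost everywhere on $V$, and so
$\nu(V)\le2m$.

Take a decreasing base $W_1,W_2,\dots$ of neighbourhoods of $0$ in $\G$. The
functions $x\mapsto\nu((U-x)\cap W_k)/\nu(W_k)$ converge to $1_U$ in $L^1$, and
hence almost everywhere along a subsequence. Choose a $\sigma$-compact set
$U_0\seq U$ with $\nu(U_0)=\nu(U)$ on which this subsequence converges to $1$.
If $x,y\in U_0$, then $U-x$ and $U-y$ both fill more than half of some $W_k$.
Their intersection then has positive measure, which means that $x-y\in V$.
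Thus $U_0-U_0\seq V$, and by Lemma~\ref{l:kneser},
  $$ \min\{2\nu(U),1\}\le\nu(U_0-U_0)\le\nu(V)\le2m\le2\nu(U). $$
As $2m<1$, equality holds throughout. It follows that $h=1_U/m$ and
$\Delta=1_V$ almost everywhere. By Lemma~\ref{l:kneser} again, up to a null
set $U=\phi^{-1}(I)$, where $\phi\colon\G\to\T$ is a continuous surjective
homomorphism and $I$ is an arc of length $m$. Hence $V=\phi^{-1}((-m,m))$.

Extend $\phi$ to a continuous homomorphism on $\Omega$. Then
$\phi(\Phi(x))=tx/p$ with a nonzero residue $t$. Dilating $A$ by $t$ and
translating it, we arrive at the following situation:
\begin{itemize}
\item[(a)] the distribution of $a/p\in\T$, for $a\in A$, converges to the
  uniform distribution on $[0,m]$; as the limit has no atoms, the convergence
  is uniform over all arcs;
\item[(b)] the set $X:=\{d\in D\colon d/p\in[m,1-m]\}$ has $o(p)$ elements.
\end{itemize}

\smallskip
\emph{Step 4: counting the exceptional elements.}
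Let
  $$ B:=\{b\in A\colon b/p\in[m+\eps/5,\,1-\eps/5]\}. $$
The set $A\setminus B$ lies in an interval of at most $(m+2\eps/5)p+1\le p/2$
residues, so it suffices to show that $|B|=O(K)$.

If $y\in[m+\eps/5,1-\eps/5]$, then those $x\in[0,m]$ with $y-x\in[m,1-m]$ form
an interval of length
  $$ \min\{m,\,1-y,\,y-m,\,1-2m\}\ge\min\{m,\eps/5\}. $$
By~(a), there is therefore a constant $\kappa>0$ such that for each $b\in B$,
at least $\kappa n$ elements $a\in A$ satisfy $a-b\in-X=X$. Lemma~\ref{l:cs}
gives
  $$ \kappa^2n^2|B|\le|X|\,(n+\mu|B|). $$
By~(b) we have $|X|=o(|D|)$, whence $\mu|X|=o(n^2)$. Thus
$|B|=O(|X|/n)=o(K)$. This completes the proof of Proposition~\ref{p:rect}.
\qed

\section{Proofs of Theorems~\ref{t:modp} and~\ref{t:arbG}}\label{s:modp}

\begin{proof}[Proof of Theorem~\ref{t:modp}]
Let $c$ and $M$ be as in Proposition~\ref{p:rect}. Since
$\lam\ge\sqrt n/c\ge1/c$, by decreasing $c$ we can assume that $\lam$ is large
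in terms of $M$. We can also assume that $\mu\le2\lam$. Then there is a subset
$A_0\seq A$, contained in a progression with at most $p/2$ terms, such that
$|A_0|\ge n-MK=n(1-M/\lam)$. Hence
  $$ \lam(A_0)\ge|A_0|^2/|D|\ge\lam-2M. $$
After a translation and a dilation, $A_0$ is the image of a set of integers in
$[1,p/2]$. Distinct differences of these integers are distinct modulo $p$, so
Theorem~\ref{t:int} applies to $A_0$. As $2x-\sqrt{8x}$ is increasing for
$x\ge1/2$, we get
  $$ \mu\ge\mu(A_0)>2\lam-\sqrt{8\lam}-4M-3>2\lam-3\sqrt\lam. \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:arbG}]
Suppose that $\mu\le Cn^2/|G|$ with $C:=2-\eps$. Let
$j:=\lceil400/\eps^3\rceil$ and $\Gamma:=\{\chi\colon F(\chi)>1/j\}$; then
$|\Gamma|\le4j^2$ by~\eqref{e:sums}. If $c$ is small enough, then $n\ge c^{-2}$
is large, and Lemma~\ref{l:few} gives $S_\Gamma\le2-\eps/2$. The principal
character contributes $1$ to both $S_\Gamma$ and $\psi_\Gamma$, so
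$\psi_\Gamma\ge2-S_\Gamma\ge\eps/2$ everywhere. Since $R$ vanishes on at least
$\eps|G|$ elements,
  $$ \sum_{\chi\notin\Gamma}F(\chi)^2=\E(R-\psi_\Gamma)^2\ge\eps^3/4. $$
As $12C^2/j<\eps^3/8$, this contradicts Proposition~\ref{p:tail} when $c$ is
small enough.
\end{proof}

\section{Proof of Theorem~\ref{t:cone}}\label{s:cone}

We start with one half of a quadratic cone in $\F_q^3$, whose differences miss
about half of the space, and transfer it to $\C_p$ with $p\approx q^3$. In
suitable coordinates the half-cone is essentially the union of the parabolas
$\{(u,x,x^2/u)\colon x\in\F_q\}$ over the nonzero squares $u$. Unions of the
plane parabolas $\{(x,x^2/u)\}$ were used by Cilleruelo, Ruzsa, and
Vinuesa~\cite{crv} and by Xu~\cite{x} to construct generalized Sidon sets.

We use two standard consequences of Weil's bounds; see
\cite[Chapters~11 and~12]{ik}. For an odd prime $q$ and $a,b\in\F_q^\times$,
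\begin{equation}\label{e:weil}
  \Big|\sum_{t\in\F_q^\times}e\big((at^2+bt^{-2})/q\big)\Big|\le4\sqrt q.
\end{equation}
Also, if $f$ is a nonconstant squarefree polynomial over $\F_q$ of bounded
degree, then the sum of the Legendre symbols of $f(x)$ over any interval of
length at most $q$ is $O(\sqrt q\ln q)$.

Fix a large integer $H$. Implied constants below are absolute, and $p$ is large
in terms of $H$. By the prime number theorem for progressions, there is a prime
$q\equiv-1\pmod{8\cdot(3H^2)!}$ with $q^3<p$ and $q^3=(1+o(1))p$. By quadratic
reciprocity, $1,2,\dots,3H^2$ are quadratic residues modulo $q$, while $-1$ is
a nonresidue.

Choose $\alpha,\beta\in\F_q$ with $\alpha^2+\beta^2=-1$. We identify the space
of binary quadratic forms over $\F_q$ with $\F_q^3$ by the linear isomorphism
  $$ aX^2+2bXY+cY^2\mapsto
     z=\big(a+c,\ \alpha(a-c)+2\beta b,\ \beta(a-c)-2\alpha b\big). $$
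Then $Q(z):=z_1^2+z_2^2+z_3^2=4(ac-b^2)$. Let $\cK\seq\F_q^3$ be the set of the
squares $v^2$ of all linear forms $v$; thus $|\cK|=(q^2+1)/2$. We also identify
$\F_q^3$, as a set, with $W:=\{0,\dots,q-1\}^3$. By a \emph{box} we mean a
product of three intervals of integers.

\begin{lemma}\label{l:cone}
\textup{(i)} If $Q(z)$ is a nonzero square, then $z\notin\cK-\cK$.

\textup{(ii)} For every nonzero $z\in\F_q^3$ and every box $\cB\seq W$,
  $$ |\cK\cap(\cK+z)\cap\cB|\le\frac{|\cB|}{2q^2}+O(q/H). $$
\end{lemma}

\begin{proof}
A form $z=v^2-w^2=(v-w)(v+w)$ splits into linear factors, so its discriminant
$-Q(z)$ is a square, possibly zero. This proves~(i).

For~(ii), we can assume that $z=v_0w_0$ with nonzero linear forms $v_0$ and
$w_0$. If $v^2-w^2=z$, then unique factorization shows that
$\{v-w,v+w\}=\{tv_0,t^{-1}w_0\}$ for some $t\in\F_q^\times$, and so
  $$ v^2=\gamma(t):=\frac z2+\frac{t^2v_0^2+t^{-2}w_0^2}4. $$
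As $\gamma(t)=\gamma(-t)$, the quantity to be estimated is at most half the
number of $t$ with $\gamma(t)\in\cB$.

Let $\xi\in\Z^3$ satisfy $0<\|\xi\|_\infty\le H$. For $v=xX+yY$ we have
  $$ \xi\cdot v^2=(\xi_1+s_1)x^2+2s_2xy+(\xi_1-s_1)y^2, $$
where $s_1=\alpha\xi_2+\beta\xi_3$ and $s_2=\beta\xi_2-\alpha\xi_3$. The
discriminant of this form is $-4(\xi_1^2+\xi_2^2+\xi_3^2)$, which is a
nonresidue by the choice of $q$. Hence $\xi\cdot v_0^2$ and $\xi\cdot w_0^2$
are both nonzero, and \eqref{e:weil} gives
$|\sum_te(\xi\cdot\gamma(t)/q)|\le4\sqrt q$. By the Erd\H os--Tur\'an--Koksma
inequality \cite[Theorem~1.21]{dt}, the number of $t$ with $\gamma(t)\in\cB$ is
therefore $|\cB|/q^2+O(q/H+H^3\sqrt q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cone}]
Define $\pi\colon\Z^3\to\C_p$ by $\pi(u):=u_1+qu_2+q^2u_3$. Since $q^3<p$, this
homomorphism is injective on every translate of $W$. Viewing $\cK$ as a subset
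of $W$, we let $A:=\pi(\cK)$, so that $n=(q^2+1)/2$. By a \emph{lift} of
$d\in\C_p$ we mean a vector $z\in W-W$ with $\pi(z)=d$. As $W-W$ is covered by
eight translates of $W$, every $d$ has at most eight lifts.

We first estimate $\mu$. Let $d\ne0$; then every lift $z$ of $d$ is nonzero
modulo $q$. The representations of $d$ corresponding to $z$ come from those
points of the box $W\cap(W+z)$ which lie in $\cK\cap(\cK+z)$ modulo $q$. The
sizes of these boxes, over all the lifts, add up to $r_{\pi(W)}(d)\le q^3$.
Lemma~\ref{l:cone}(ii) now gives
\begin{equation}\label{e:mucone}
  \mu\le q/2+O(q/H).
\end{equation}

Next we estimate $|D|$. For $u\in W$, the lifts of $\pi(u)$ have the form $u+l$
with $l\in\ker\pi\cap(-2q,q)^3$, and there are $O(1)$ such vectors $l$. For
each of them, the condition $u+l\in W-W$ confines $u$ to a box. Hence $W$ can
be partitioned into $O(1)$ boxes $\cB$, on each of which the set of admissible
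vectors $l$ is constant. Fix $\cB$, and let $l_1,\dots,l_k$, with $k\le8$, be
the distinct reductions of these vectors modulo $q$. By Lemma~\ref{l:cone}(i),
if all of $Q(u+l_1),\dots,Q(u+l_k)$ are nonzero squares, then $\pi(u)\notin D$.

These $k$ polynomials in $u$ are distinct, irreducible, and monic quadratic in
$u_1$. Their discriminants and pairwise resultants with respect to $u_1$ are
therefore nonzero polynomials in $u_2,u_3$ of bounded degree. Thus, for all but
$O(q)$ pairs $(u_2,u_3)$, their product is a squarefree polynomial in $u_1$.
Expressing the indicator of the nonzero squares through the Legendre symbol,
and applying the character sum estimate in the variable $u_1$, we find that all
$k$ values are nonzero squares for $2^{-k}|\cB|+O(q^{5/2}\ln q)$ points
$u\in\cB$. Summing over the boxes, we get
\begin{equation}\label{e:Dcone}
  |D|\le p-(2^{-8}-o(1))q^3=(1-2^{-8}+o(1))p<0.997p.
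\end{equation}

Since $n=(1/2+o(1))p^{2/3}$, we have $n>p^{2/3}/3$ and $|D|<p<3n^{3/2}$.
Finally, by~\eqref{e:mucone} and~\eqref{e:Dcone},
  $$ \frac\mu\lam=\frac{\mu|D|}{n^2}\le2-2^{-7}+O(1/H)+o(1), $$
which is less than $1.993$ if $H$, and then $p$, are large enough.
\end{proof}

\begin{thebibliography}{JMTZ}

\bibitem[CRV]{crv} J.~Cilleruelo, I.~Z.~Ruzsa, and C.~Vinuesa,
\emph{Generalized Sidon sets}, Adv. Math. \textbf{225} (2010), 2786--2807.

\bibitem[DT]{dt} M.~Drmota and R.~F.~Tichy, \emph{Sequences, discrepancies and
applications}, Lecture Notes in Math. \textbf{1651}, Springer, 1997.

\bibitem[ET]{et} P.~Erd\H os and P.~Tur\'an, \emph{On a problem of Sidon in
additive number theory, and on some related problems}, J. London Math. Soc.
\textbf{16} (1941), 212--215.

\bibitem[GR]{gr} B.~Green and I.~Z.~Ruzsa, \emph{Sets with small sumset and
rectification}, Bull. London Math. Soc. \textbf{38} (2006), 43--52;
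arXiv:math/0403338.

\bibitem[G]{g} J.~T.~Griesmer, \emph{An inverse theorem: when the measure of
the sumset is the sum of the measures in a locally compact abelian group},
Trans. Amer. Math. Soc. \textbf{366} (2014), 1797--1827; arXiv:1112.6403.

\bibitem[IK]{ik} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory},
Amer. Math. Soc., 2004.

\bibitem[JMTZ]{jmtz} Z.~Jin, A.~Milojevi\'c, I.~Tomon, and S.~Zhang,
\emph{From small eigenvalues to large cuts, and Chowla's cosine problem},
arXiv:2509.03490.

\bibitem[KK]{kk} N.~H.~Katz and P.~Koester, \emph{On additive doubling and
energy}, SIAM J. Discrete Math. \textbf{24} (2010), 1684--1693.

\bibitem[KM]{km} Z.~Kelley and R.~Meka, \emph{Strong bounds for
$3$-progressions}, Proc. 64th IEEE Symposium on Foundations of Computer
Science (2023), 933--973.

\bibitem[K]{k} M.~Kneser, \emph{Summenmengen in lokalkompakten abelschen
Gruppen}, Math. Z. \textbf{66} (1956), 88--110.

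\bibitem[LS]{ls} V.~F.~Lev and I.~D.~Shkredov, \emph{The popularity gap},
J. Algebraic Combin. \textbf{58} (2023), 1155--1172; arXiv:2210.09614.

\bibitem[MT]{mt} G.~Mockenhaupt and T.~Tao, \emph{Restriction and Kakeya
phenomena for finite fields}, Duke Math. J. \textbf{121} (2004), 35--74.

\bibitem[S]{s} J.~Singer, \emph{A theorem in finite projective geometry and
some applications to number theory}, Trans. Amer. Math. Soc. \textbf{43}
(1938), 377--385.

\bibitem[TV]{tv} T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge
University Press, 2006.

\bibitem[X]{x} M.~W.~Xu, \emph{Popular differences and generalized Sidon
sets}, J. Number Theory \textbf{186} (2018), 103--120; arXiv:1706.05969.

\end{thebibliography}

\end{document}
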